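# The Limits of the Yakubovich S-Lemma: No Exact LMI for Two Constraints or for Non-Euclidean Norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The S-Lemma describes, by a linear matrix inequality (LMI), all quadratic inequalities implied by one quadratic constraint. With two constraints the S-procedure is lossy, and many larger LMIs have been proposed to repair it. This paper proves that no repair exists. If the boundaries of two quadratic constraints cross transversally along a set that does not lie in a hyperplane, then their quadratic consequences are not described by any finite LMI, even with auxiliary variables. In particular, the two-trust-region (Celis–Dennis–Tapia) problem has no exact semidefinite formulation for a generic pair of crossing ellipsoids in any dimension $n\ge3$. A second theorem shows that the existence of an exact semidefinite S-Lemma for energy bounds characterizes Euclidean norms among all norms. As an application, a sixth-order Lur'e system with two nonlinear blocks is given whose quadratic Lyapunov functions have no LMI description.

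## 1. Introduction

A Lur'e system is a linear plant in feedback with an uncertain nonlinearity. To prove its absolute stability, one shows that the constraints on the nonlinearity imply a Lyapunov inequality. If all functions involved are quadratic forms, the question is whether

$$
q_1(x)\ge0,\ \dots,\ q_s(x)\ge0\quad\Longrightarrow\quad f(x)\ge0. \tag{1.1}
$$

The S-procedure looks for numbers $\tau_i\ge0$ that make $f-\sum_i\tau_iq_i$ positive semidefinite. Yakubovich [18] proved that this LMI is also necessary when $s=1$ and $q_1$ is positive somewhere. For two real constraints it is not necessary; see the survey [12].

Much work has gone into replacing the S-procedure by a larger, exact LMI. This succeeded for a ball cut by one half-space [17] or by two parallel ones [5]. The central remaining case is the intersection of two ellipsoids, known as the Celis–Dennis–Tapia or two-trust-region problem [6]. It is solvable in polynomial time [2], and increasingly strong relaxations are known [5, 19, 1], but no exact semidefinite formulation has been found.

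In another direction, Proskurnikov, Davydov and Bullo [13] developed an S-Lemma for non-Euclidean norms and any number of constraints, replacing quadratic forms by functions built from weak pairings. Their result is a weak duality theorem. They prove its exactness for one Euclidean constraint and for Metzler data in the $\ell_1$ norm.

**Problem description and motivation.** A duality gap shows only that one particular test is conservative. This paper asks whether *any* LMI is exact beyond the setting of one Euclidean constraint. The constraints are fixed. The LMI may have any finite size, contain auxiliary variables, and depend on the constraints in any way. It is only required to be affine in the auxiliary variables and in the quadratic function $f$. This is the property that lets one search for Lyapunov functions by semidefinite programming.

The closest earlier results are due to Scheiderer [14], who found the first convex semialgebraic sets with no such representation, and to Bodirsky, Kummer and Thom [4], who proved that the $5\times5$ copositive cone has none. The latter theorem concerns five linear constraints. To my knowledge, the case of two quadratic constraints has remained open.

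The proofs below follow Scheiderer's strategy of turning an LMI into local sums of squares; see also [9, 8]. Obstructions that survive the extraction of roots of the variables were used in [4]. The new step for two constraints is to magnify the *edge* where the boundaries meet. The edge becomes a twisted cubic, and one explicit polynomial then rules out all LMIs.

**Contributions.**

- Theorem 3.1 shows that, under a mild geometric condition, no LMI is equivalent to (1.1) with $s=2$. Corollary 3.3 settles the two-trust-region question in every dimension $n\ge3$.
- Theorem 3.5 shows that, for $N\ge20$, the single constraint $\sum_{k=1}^N\|w_k\|^2\le1$ admits an exact LMI if and only if the norm is Euclidean. Among the $\ell_p$ balls of $\mathbb R^N$, only the $\ell_2$ ball admits one.
- Theorem 4.1 transfers the obstruction to the Lyapunov inequality of a fixed Lur'e system.

**Structure of the paper.** Section 2 collects the tools. Section 3 proves the two main theorems. Section 4 treats Lur'e systems, and Section 5 concludes.

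## 2. Technical preliminaries

The Euclidean norm is denoted by $|\cdot|$. Standard facts on semialgebraic sets are taken from [3]. In particular, a semialgebraic function on an open set is analytic outside a semialgebraic subset of lower dimension. Also, the polynomials of bounded degree that are sums of squares form a closed cone.

### 2.1. Quadratic consequences and LMI representations

A subset $\mathcal C$ of a finite-dimensional real vector space is **LMI-representable** if

$$
\mathcal C=\{f:\ \exists\,\tau\in\mathbb R^r\ \text{ such that }\ M(f,\tau)\succeq0\}
$$

for some affine map $M$ into real symmetric matrices. Such sets are also called spectrahedral shadows. They are semialgebraic. The class is preserved by linear images and preimages, finite intersections, Minkowski sums and closures [11].

For a closed, possibly nonconvex cone $K\subset\mathbb R^n$, let $\mathcal P(K)$ be the set of quadratic forms nonnegative on $K$. For a compact set $S$, let $\mathcal P(S)$ be the set of polynomials of degree at most two nonnegative on $S$. Homogenization makes the second notion a special case of the first. An exact semidefinite S-Lemma is precisely an LMI representation of $\mathcal P(K)$ or $\mathcal P(S)$.

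A compact set $S$ equals $\{x: f(x)\ge0\ \ \forall f\in\mathcal P(S)\}$, as the polynomials $|x-x_0|^2-r^2$ show. Hence $S$ is semialgebraic whenever $\mathcal P(S)$ is LMI-representable.

**Lemma 2.1 (Restriction).** *Let $g\in\mathcal P(K)$ and $K_0=K\cap\{g=0\}$.*

*(i) If a quadratic form $f$ is positive on $K_0\setminus\{0\}$, then $f+\tau g\in\mathcal P(K)$ for all large $\tau$.*

*(ii) If $\mathcal P(K)$ is LMI-representable, then so is $\mathcal P(K_0)$. In particular, this property passes to linear sections of cones and to affine sections of compact sets.*

*Proof.* On the compact set $\{x\in K:|x|=1,\ f(x)\le0\}$ the form $g$ is bounded below by a positive constant. This gives (i). Applying (i) to $f+\delta|x|^2$ shows that $\mathcal P(K_0)$ is the closure of $\mathcal P(K)+\mathbb Rg$. For sections, take $g$ to be the squared distance to the subspace. ∎

The following known result is needed only for nonsmooth norms.

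**Theorem 2.2 ([4]).** *The cone of quadratic forms on $\mathbb R^5$ that are nonnegative on $\mathbb R^5_{\ge0}$ is not LMI-representable.*

### 2.2. From LMIs to sums of squares

The next two lemmas are versions of ideas from [14, 9, 8]. Their proofs are included for completeness.

**Lemma 2.3 (Factorization).** *Let $\mathcal C$ be an LMI-representable set of quadratic polynomials, all nonnegative on a semialgebraic set $\Sigma$. Then there is a finite-dimensional space $U$ of semialgebraic functions on $\Sigma$, bounded on bounded sets, such that $f|_\Sigma$ is a sum of squares of elements of $U$ for every $f\in\mathcal C$.*

*Proof.* Assume $\mathcal C\neq\emptyset$ and let $T=\{(f,\tau):M(f,\tau)\succeq0\}$. The kernel of $M$ at a relative interior point of $T$ is annihilated by $M$ throughout $T$, hence throughout its affine hull. Restrict $M$ to this hull, compress it to the orthogonal complement of that kernel, and append a constant diagonal entry $1$. The new LMI, still denoted by $M$, defines $T$ and is strictly feasible.

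For $x\in\Sigma$, the affine function $(f,\tau)\mapsto f(x)$ is nonnegative on $T$. By semidefinite duality there is $X\succeq0$ with

$$
f(x)=\operatorname{tr}\big(XM(f,\tau)\big)\qquad\text{for all }(f,\tau)\in T,
$$

where the appended entry absorbs the constant slack. Let $X(x)$ be the matrix of least Frobenius norm with these properties. The map $x\mapsto X(x)^{1/2}$ is semialgebraic, and

$$
f(x)=\big\|M(f,\tau)^{1/2}X(x)^{1/2}\big\|_F^2 .
$$

Let $U$ be the span of all entries of the products $M(f,\tau)^{1/2}X(\cdot)^{1/2}$, $(f,\tau)\in T$. It lies in the span of the entries of $X(\cdot)^{1/2}$. Each generator is bounded in absolute value by the corresponding $\sqrt f$. ∎

**Lemma 2.4 (Magnification).** *Let $U$ be a finite-dimensional space of analytic functions on a ball around $0\in\mathbb R^k$. Fix weights $\omega_i>0$ and put $\varepsilon^\omega x=(\varepsilon^{\omega_i}x_i)_i$. Suppose that each $f_\varepsilon$ is a sum of squares of elements of $U$, and that $f_\varepsilon(\varepsilon^\omega x)$ converges uniformly on $(0,1)^k$ to a polynomial $F$ as $\varepsilon\downarrow0$. Then $F$ is a sum of squares of polynomials.*

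*Proof.* Choose a basis $g_1,\dots,g_r$ of $U$ adapted to the filtration by weighted order of vanishing at $0$. The lowest-weight parts $v_j$ of their Taylor series, of weights $d_j$, are then linearly independent polynomials. The functions $v_{j,\varepsilon}(x)=\varepsilon^{-d_j}g_j(\varepsilon^\omega x)$ converge to $v_j$ uniformly on the cube.

Write $f_\varepsilon(\varepsilon^\omega x)=v_\varepsilon(x)^\top G_\varepsilon v_\varepsilon(x)$ with $G_\varepsilon\succeq0$. Integration over the cube shows that $\operatorname{tr}(G_\varepsilon W_\varepsilon)$ is bounded, where

$$
W_\varepsilon=\int v_\varepsilon v_\varepsilon^\top\ \longrightarrow\ \int vv^\top\succ0 .
$$

Thus $G_\varepsilon$ is bounded. A limit point $G\succeq0$ gives $F=v^\top Gv$. ∎

The functions in Lemma 2.3 need not be analytic along the boundary of $\Sigma$. There the following form of the classical Puiseux theorem with a parameter applies. It is proved in the Appendix.

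**Proposition 2.5.** *Let $g$ be a bounded semialgebraic function on $I\times(0,r)$, where $I$ is an open interval. For all but finitely many $t_0\in I$ there is an integer $m\ge1$ such that $g(t_0+t,s^m)$ agrees, for small $|t|$ and small $s>0$, with a function analytic at $(0,0)$.*

## 3. Nonexistence of exact S-Lemmas

### 3.1. Two quadratic constraints

For quadratic forms $q_1,q_2$ on $\mathbb R^n$, put

$$
K=\{q_1\ge0,\ q_2\ge0\},\qquad \Sigma=\{q_1=0,\ q_2\ge0\},\qquad Z=\{q_1=q_2=0\}.
$$

**Theorem 3.1 (No exact S-Lemma for two constraints).** *Suppose that $\nabla q_1$ and $\nabla q_2$ are linearly independent at a point $p\in Z$, and that no neighborhood of $p$ in $Z$ lies in a linear hyperplane. Then neither $\mathcal P(K)$ nor $\mathcal P(\Sigma)$ is LMI-representable.*

The proof reduces every such pair to one model on $\mathbb R^4$. Define

$$
Q_1=x_0x_2-x_1^2,\qquad Q_2=x_0x_3-x_1x_2,\qquad F=(x_3-x_1)^2+Q_2-(x_1x_3-x_2^2).
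$$

Direct substitution gives

$$
F(1,t,t^2,t^3+Y)=(Y+t^3-t)^2+(1-t)Y. \tag{3.1}
$$

This polynomial is a relative of an example of Stengle [16].

**Lemma 3.2 (The model).** *The form $F$ is nonnegative on $\Sigma_0=\{Q_1=0,\ Q_2\ge0\}$. For every integer $m\ge1$, the polynomial*

$$
F_m(t,s)=(s^{2m}+t^3-t)^2+(1-t)s^{2m}
$$

*is not a sum of squares of polynomials.*

*Proof.* Let $x\in\Sigma_0$. If $x_0=0$, then $x_1=0$ and $F=x_2^2+x_3^2$. Otherwise $x$ is a multiple of $(1,t,t^2,t^3+Y)$ with $Y\ge0$. For $t\le1$, both terms in (3.1) are nonnegative. For $t>1$,

$$
(Y+t^3-t)^2\ge2(t^3-t)Y\ge(t-1)Y .
$$

Now suppose $F_m=\sum_kh_k^2$. Give $t$ weight $1$ and $s$ weight $3/(2m)$. Then $F_m$ has weighted degree $6$. Highest-weight parts of real squares cannot cancel, so each $h_k$ has weighted degree at most $3$. Hence the coefficient $c_k(t)$ of $s^m$ in $h_k$ has degree at most one.

For $t\in\{-1,0,1\}$ one has $\sum_kh_k(t,s)^2=(1-t)s^{2m}+s^{4m}$. At these three values of $t$, each $h_k(t,\cdot)$ is therefore divisible by $s^m$, and

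$$
\sum_kc_k(t)^2=1-t .
$$

Both sides have degree at most two, so the equality holds for all $t$. This is impossible at $t=2$. ∎

*Proof of Theorem 3.1.* By Lemma 2.1 with $g=q_1$, it suffices to treat $\mathcal P(\Sigma)$. Suppose that it is LMI-representable.

*Step 1: reduction to $n=4$.* Let $X\subset\mathbb{CP}^{n-1}$ be the Zariski closure of a small connected neighborhood of $[p]$ in the projectivization of $Z$. That neighborhood is an analytic manifold of dimension $n-3$, so $X$ is irreducible of dimension $n-3$. By hypothesis $X$ lies in no hyperplane. In particular, $n\ge4$.

A general hyperplane section of an irreducible projective variety of dimension at least two that spans its ambient space is irreducible and spans the hyperplane [10, Proposition 18.10]. Hence a general $\mathbb{CP}^3$ meets $X$ in an irreducible nonplanar curve.

The real four-dimensional subspaces that meet $Z$ transversally near $p$ form a nonempty open subset of the real Grassmannian. This subset is Zariski dense in the complex Grassmannian, so one of its members is general in the above sense. Restrict $q_1,q_2$ to that subspace and apply Lemma 2.1. From now on $n=4$, and near a point with independent gradients, $Z$ is the cone over an analytic arc that spans $\mathbb R^4$.

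*Step 2: choice of a point on the edge.* The implicit function theorem gives an analytic semialgebraic map $\gamma(t,Y)\in\mathbb R^4$, for $t$ in an interval and small $|Y|$, such that

$$
q_1(\gamma(t,Y))=0,\qquad q_2(\gamma(t,Y))=Y,
$$

and $c(t)=\gamma(t,0)$ parametrizes the arc. The Wronskian $\det(c,c',c'',c''')$ is not identically zero.

Write $q_1(\cdot,\cdot)$ for the bilinear form of $q_1$. The function $q_1(c,c'')$ is not identically zero either. Indeed, differentiating $q_1(c,c)=0$ gives

$$
q_1(c,c')=0,\qquad q_1(c',c')=-q_1(c,c'').
$$

If $q_1(c,c'')\equiv0$, further differentiation gives $q_1(c',c'')=0$ and then $q_1(c,c''')=0$. Thus $q_1(c,\cdot)$ would vanish on a basis, contrary to $\nabla q_1(c)\ne0$.

Let $U$ be the space given by Lemma 2.3 for $\mathcal P(\Sigma)$. Choose $t_0$ at which the Wronskian and $q_1(c,c'')$ are nonzero, and at which Proposition 2.5 applies to $g\circ\gamma$ for all $g$ in a basis of $U$. Translate $t_0$ to $0$ and take a common multiple of the exponents. Then, for some $m\ge1$,

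$$
g(\gamma(t,s^{2m})),\ s>0,\quad\text{extends analytically to a neighborhood of }(0,0)\quad\text{for all }g\in U. \tag{3.2}
$$

*Step 3: normal form.* Use coordinates $x_0,\dots,x_3$ with respect to the basis $c^{(j)}(0)/j!$, $0\le j\le3$. Then

$$
c(t)=(1,t,t^2,t^3)+O(t^4).
$$

Give $x_j$ weight $j$. Comparing the coefficients of $1,t,t^2,t^3$ in $q_i(c(t))=0$ yields

$$
q_i=\alpha_iQ_1+\beta_iQ_2+(\text{monomials of weight}\ge4),
$$

where $\alpha_1=q_1(c(0),c''(0))\ne0$. Put

$$
q=q_2-\frac{\alpha_2}{\alpha_1}q_1=\beta Q_2+(\text{monomials of weight}\ge4),
$$

so that $\Sigma=\{q_1=0,\ q\ge0\}$.

Let $\kappa$ be the $x_3$-coordinate of $\partial_Y\gamma(0,0)$. Quadratic monomials of weight at least $4$ do not contain $x_0$. Differentiating $q(\gamma(0,Y))=Y$ at $Y=0$ therefore gives $\beta\kappa=1$. Replacing $t$ by $-t$ reverses the signs of $\beta$ and $\kappa$, so both may be assumed positive. Rescaling $q_2$ and $Y$ by a positive constant then gives $\beta=\kappa=1$. These changes preserve (3.2).

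With $D_\varepsilon=\operatorname{diag}(1,\varepsilon,\varepsilon^2,\varepsilon^3)$, it follows that, as $\varepsilon\downarrow0$,

$$
\varepsilon^{-2}q_1\circ D_\varepsilon\to\alpha_1Q_1,\qquad \varepsilon^{-3}q\circ D_\varepsilon\to Q_2, \tag{3.3}
$$

and, uniformly on bounded sets,

$$
D_\varepsilon^{-1}\gamma(\varepsilon t,\varepsilon^3Y)\to(1,t,t^2,t^3+Y). \tag{3.4}
$$

*Step 4: contradiction.* Fix $\delta>0$. By Lemma 3.2, the form $F^\delta=F+\delta|x|^2$ is positive on $\Sigma_0\setminus\{0\}$. By (3.3), every limit of unit vectors of $D_\varepsilon^{-1}\Sigma$ as $\varepsilon\downarrow0$ belongs to $\Sigma_0$. By compactness of the unit sphere,

$$
F^\delta\circ D_\varepsilon^{-1}\in\mathcal P(\Sigma)\qquad\text{for all small }\varepsilon .
$$

Therefore $F^\delta\big(D_\varepsilon^{-1}\gamma(t,s^{2m})\big)$ is a sum of squares of elements of the fixed space of analytic functions in (3.2).

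Apply Lemma 2.4 with weights $1$ and $3/(2m)$. By (3.4), the polynomial $F^\delta(1,t,t^2,t^3+s^{2m})$ is a sum of squares. Since $m$ does not depend on $\delta$, letting $\delta\downarrow0$ shows that $F_m$ is a sum of squares. This contradicts Lemma 3.2. ∎

### 3.2. The two-trust-region problem

Write $\hat q$ for the homogenization of a quadratic polynomial $q$.

**Corollary 3.3.** *Let $n\ge3$, and let $q_1,q_2$ be quadratic polynomials on $\mathbb R^n$ such that*

- *$E=\{q_1\ge0\}$ is a solid ellipsoid;*
- *$q_2$ takes both signs on $\partial E$;*
- *$\operatorname{rank}(\hat q_2-\lambda\hat q_1)\ge3$ for every real $\lambda$.*

*Then $\mathcal P(E\cap\{q_2\ge0\})$ is not LMI-representable.*

*Proof.* The set $Z'=\partial E\cap\{q_2=0\}$ disconnects $\partial E$, so it has dimension at least $n-2$.

For every hyperplane $H$, the set $Z'\cap H$ has dimension at most $n-3$. Otherwise $q_2$ would vanish on an open piece of the ellipsoidal surface $\partial E\cap H$, hence on all of it. Then $q_2=\lambda q_1$ on $H$ for some $\lambda$, and $\hat q_2-\lambda\hat q_1$ would be a product of two linear forms.

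The points of $Z'$ with dependent gradients correspond to kernel vectors of the finitely many singular forms $\hat q_2-\lambda\hat q_1$. They therefore lie in finitely many hyperplanes. So $Z'$ has a point with independent gradients. Near that point $Z'$ is a manifold of dimension $n-2$, and hence lies in no hyperplane. Theorem 3.1 applies to $\hat q_1,\hat q_2$. ∎

The rank condition is generic, because matrices of rank at most two have codimension at least three among symmetric matrices of size at least four.

**Example.** No LMI describes the quadratic polynomials that are nonnegative on

$$
\{x\in\mathbb R^3:\ x_1^2+x_2^2+x_3^2\le1,\quad x_1^2+2x_2^2+4x_3^2\le3\}.
$$

Here $\hat q_2-\lambda\hat q_1=\operatorname{diag}(3-\lambda,\lambda-1,\lambda-2,\lambda-4)$ always has rank at least three.

The rank condition cannot be dropped. The intersection of two crossing *balls* is a union of two caps. Each cap admits an exact LMI [17], and so does their union.

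**Remark 3.4 (Hierarchies).** The quadratic polynomials of the form $\sigma_0+\sigma_1q_1+\sigma_2q_2+\sigma_3q_1q_2$, with sums of squares $\sigma_i$ of degree at most $d$, form an LMI-representable set. So does its closure. Under the hypotheses of Corollary 3.3, for every $d$ there is thus a quadratic polynomial that is strictly positive on the feasible set and has no such certificate. The same holds for every finite system of second-order-cone or Kronecker-product cuts [5, 1].

### 3.3. One constraint in a non-Euclidean norm

A norm is called Euclidean if it comes from an inner product.

**Theorem 3.5 (The S-Lemma characterizes Euclidean norms).** *Let $N\ge20$.*

*(i) Let $\|\cdot\|$ be any norm on $\mathbb R^d$, and let*

$$
S=\Big\{(w_1,\dots,w_N)\in(\mathbb R^d)^N:\ \sum_{k=1}^N\|w_k\|^2\le1\Big\}.
$$

*Then $\mathcal P(S)$ is LMI-representable if and only if the norm is Euclidean.*

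*(ii) Let $B_p$ be the unit $\ell_p$ ball of $\mathbb R^N$, $1\le p\le\infty$. Then $\mathcal P(B_p)$ is LMI-representable if and only if $p=2$.*

These sets may have no edges. In the smooth case, the obstruction comes instead from the third derivative of the boundary.

**Lemma 3.6.** *Let $\varphi:\mathbb R\to\mathbb R$ be convex, tend to $+\infty$ at $\pm\infty$, and be analytic near $0$ with $\varphi'(0)\varphi''(0)\varphi'''(0)\ne0$. Let $N\ge20$ and*

$$
S=\Big\{t\in\mathbb R^N:\ \sum_k\varphi(t_k)\le N\varphi(0)\Big\}.
$$

*Then $\mathcal P(S)$ is not LMI-representable.*

*Proof. Step 1: a quartic.* The Choi–Lam polynomial

$$
G(x)=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2-4x_1x_2x_3+1
$$

is nonnegative and is not a sum of squares [7]. On the five-dimensional space of vectors $\xi=(x,v)\in\mathbb R^3\times\mathbb R^3$ with $v_1+v_2+v_3=0$, one has

$$
2G(x)+\sum_{i=1}^3\Big(v_i-x_i^2+\tfrac13|x|^2\Big)^2=\tfrac23|x|^4+C(\xi)+|v|^2+2,
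$$

where

$$
C(\xi)=-2v_1(x_1^2-x_3^2)-2v_2(x_2^2-x_3^2)-8x_1x_2x_3 .
$$

This polynomial is nonnegative. It is not a sum of squares, because the substitution $v_i=x_i^2-|x|^2/3$ turns it into $2G$.

Put $a(\xi)=|x|^2+\eta|v|^2$ and $r(\xi)=|v|^2+2+\eta$. For a sufficiently small $\eta>0$, fixed from now on,

$$
\Phi=\tfrac23a^2+C+r
$$

is strictly positive and is not a sum of squares. Its leading form is positive definite, so both properties hold for all quartics close to $\Phi$.

*Step 2: a section of $S$.* The cubic $C$ is a sum of three products of three linear forms. Apply to each product the identity

$$
24\alpha\beta\gamma=(\alpha+\beta+\gamma)^3+(\alpha-\beta-\gamma)^3+(-\alpha+\beta-\gamma)^3+(-\alpha-\beta+\gamma)^3 .
$$

This gives twelve linear forms $\ell_k$ with $\sum\ell_k=0$ and $\sum\ell_k^3=C$.

Let $\lambda>0$ be the least number for which $\lambda a-\sum\ell_k^2$ is positive semidefinite. This form has rank at most four, so it equals $2\sum_{j=1}^4m_j^2$ for some linear forms $m_j$. Adjoin the eight forms $\pm m_j$ and $N-20$ zero forms. The resulting injective map $L=(\ell_1,\dots,\ell_N)$ satisfies

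$$
\sum\ell_k=0,\qquad\sum\ell_k^2=\lambda a,\qquad\sum\ell_k^3=C .
$$

Replace $L$ by $-L$ if $\varphi'''(0)<0$, and put $\nu=-(1,\dots,1)/(N\varphi'(0))$. By Taylor's formula, near the origin the point $L\xi+u\nu$ lies in $S$ exactly when $u\ge h(\xi)$, where $h$ is analytic and

$$
h(\xi)=\tfrac12\varphi''(0)\lambda\,a(\xi)+\tfrac16|\varphi'''(0)|\,C(\xi)+O(|\xi|^4).
$$

Write $h_2,h_3$ for the quadratic and cubic parts of $h$. Then $\Phi=\alpha h_2^2+\beta h_3+r$ for some constants $\alpha,\beta>0$.

*Step 3: moving the base point.* Suppose $\mathcal P(S)$ is LMI-representable. Then $S$ is semialgebraic. Let $U$ be the space of functions on $\partial S$ given by Lemma 2.3. There are points $p\in\partial S$ arbitrarily close to $0$ near which all functions of $U$ are analytic.

Add a small multiple of $\nu$ to each column of $L$, so that the resulting map $L'$ takes values in the tangent hyperplane at $p$. In the affine space $V=\{p+L'\xi+u\nu\}$, the set $S$ is again given near $p$ by

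$$
u\ge h(\xi)=h_2(\xi)+h_3(\xi)+O(|\xi|^4).
$$

The new $h_2,h_3$ tend to the old ones as $p\to0$. Fix $p$ so close to $0$ that $h_2$ is positive definite, and that $\Phi'=\alpha h_2^2+\beta h_3+r$ is strictly positive and not a sum of squares.

*Step 4: magnification.* There is a constant $M$ such that, throughout $S\cap V$,

$$
|\xi|^2\le Mu,\qquad u-h_2(\xi)\ge-Mu^{3/2}. \tag{3.5}
$$

Near $p$ this follows from $u\ge h(\xi)$. Convexity then gives $u>0$ at all points of $S\cap V$ other than $p$, and compactness gives (3.5) away from $p$.

Consider the quadratic polynomial on $V$

$$
f_\varepsilon(\xi,u)=\alpha\varepsilon^{-4}u^2+\beta\varepsilon^{-3}\big(u-h_2(\xi)\big)+r(\xi/\varepsilon).
$$

Put $W=u/\varepsilon^2$. On $S\cap V$ one has $f_\varepsilon\ge\alpha W^2-\beta MW^{3/2}$, which is positive when $W$ exceeds a constant $W_0$. When $W\le W_0$, the vector $\xi/\varepsilon$ is bounded by (3.5), and $u\ge h(\xi)\ge0$ for small $\varepsilon$. Hence

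$$
f_\varepsilon(\xi,u)\ge f_\varepsilon(\xi,h(\xi))=\Phi'(\xi/\varepsilon)+O(\varepsilon).
$$

Thus $f_\varepsilon>0$ on $S\cap V$ for all small $\varepsilon$.

By Lemma 2.1(i), $f_\varepsilon$ is the restriction to $V$ of an element of $\mathcal P(S)$. So $f_\varepsilon(\xi,h(\xi))$ is a sum of squares from a fixed finite-dimensional space of functions analytic at $\xi=0$. Since $f_\varepsilon(\varepsilon\xi,h(\varepsilon\xi))\to\Phi'(\xi)$ uniformly on bounded sets, Lemma 2.4 makes $\Phi'$ a sum of squares. This is a contradiction. ∎

*Proof of Theorem 3.5.* In the Euclidean cases the classical S-Lemma provides the LMI.

(ii) For $1<p<\infty$ and $p\ne2$, apply Lemma 3.6 to $\varphi(t)=|t+N^{-1/p}|^p$.

For $p\in\{1,\infty\}$, set $x_k=0$ for $k>5$. Impose $\sum_{k\le5}x_k=1$ if $p=1$, and $\sum_{k\le5}(1-x_k)=1$ if $p=\infty$. The resulting section of $B_p$ is a simplex with five vertices. In barycentric coordinates, its cone $\mathcal P$ is the cone of Theorem 2.2. Lemma 2.1 finishes the proof of (ii).

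(i) Suppose that the norm is not Euclidean and that $\mathcal P(S)$ is LMI-representable. Choose $a,b$ violating the parallelogram law. Then $\varphi(t)=\|a+tb\|^2$ is not a quadratic polynomial: if it were, its leading coefficient would be $\|b\|^2$, and the law would hold. Since $S$ is semialgebraic, $\varphi$ is analytic outside a finite set. There are two cases.

*Case 1: some analytic piece of $\varphi$ is not a polynomial of degree at most two.* Translate $t$ so that $\varphi$ is analytic at $0$ and $\varphi'(0)\varphi''(0)\varphi'''(0)\ne0$. Scale $a$ and $b$ by a common factor so that $N\varphi(0)=1$. The section $w_k=a+t_kb$ of $S$ is then the set in Lemma 3.6, which contradicts Lemma 2.1.

*Case 2: $\varphi$ is piecewise quadratic.* After a translation, $\varphi$ equals different polynomials $\varphi_-$ and $\varphi_+$ just to the left and right of $0$. Write $\varphi_+-\varphi_-=\alpha t+\beta t^2$. Convexity gives $\alpha\ge0$. If $\alpha=0$, then replacing $t$ by $-t$ if necessary gives $\beta<0$. In either event there is $\rho>0$ such that

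$$
\varphi\ge\varphi_+\ \text{ on }[-\rho,\rho],\qquad\text{with equality exactly on }[0,\rho].
$$

Scale $a,b$ so that $5\varphi(0)<1$, and choose $e$ with $\|e\|=1$. Take the section with $w_k=a+t_kb$ and $w_{5+k}=t_ke/\rho$ for $k\le5$, and all other $w_k=0$. It is

$$
S'=\Big\{t\in\mathbb R^5:\ \sum_k\varphi(t_k)+|t|^2/\rho^2\le1\Big\},
$$

a compact subset of $[-\rho,\rho]^5$ with $0$ in its interior.

The quadratic polynomial $g=1-|t|^2/\rho^2-\sum_k\varphi_+(t_k)$ is nonnegative on $S'$. Its zero set in $S'$ is $\partial S'\cap\mathbb R^5_{\ge0}$. The homogeneous quadratic forms nonnegative on this set are exactly those nonnegative on $\mathbb R^5_{\ge0}$. By Lemma 2.1 they form an LMI-representable cone, contradicting Theorem 2.2. ∎

**Remark 3.7.** Statement (i) is false for $N=1$. The unit ball of the norm $\max\{|x|,2|x_1|\}$ is a ball with two parallel cuts, and it admits an exact LMI [5].

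## 4. Absolute stability and absolute contractivity of Lur'e systems

### 4.1. Two nonlinear blocks

Consider the Lur'e system $\dot z=Az+Bw$, $y=Cz$, and the Lyapunov inequality

$$
z^\top H(Az+Bw)\le-c\,z^\top Hz\qquad\text{for all admissible }(z,w), \tag{4.1}
$$

with $H\succ0$ and $c>0$. This is the inequality of [13, Section 4] for the norm $(z^\top Hz)^{1/2}$. It gives absolute stability with rate $c$. If the constraints hold for increments of signals, it gives absolute contractivity.

The solutions $H$ are described by LMIs in two classical situations. For one norm-bounded block of any size, the S-Lemma applies. For any number of scalar blocks in finite sectors, it suffices to test the extreme gains. The next theorem shows that two vector blocks are already too many.

**Theorem 4.1.** *Fix $c>0$ and consider the system with state $z=(z_0,z_1,z_2)\in\mathbb R\times\mathbb R^2\times\mathbb R^3$,*

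$$
\dot z_0=-(2+c)z_0,\qquad\dot z_i=-(1+c)z_i+2w_i,\qquad y=z_0,\qquad|w_i|\le|y|\quad(i=1,2).
$$

*The set $\mathcal H$ of matrices $H\succ0$ satisfying (4.1) is a nonempty convex cone that is not LMI-representable.*

*Proof.* Let $K$ be the cone of admissible pairs $(z,w)$, and put $g_H=-z^\top H\big((A+cI)z+Bw\big)$. Then (4.1) says that $g_H\in\mathcal P(K)$. One has

$$
g_I=\sum_{i=1}^2\big(|z_i-w_i|^2+z_0^2-|w_i|^2\big),
$$

so $I\in\mathcal H$. The zeros of $g_I$ in $K$ are the multiples of the points $z=(1,k)$, $w=k$, where $k$ ranges over the product of unit spheres $T=\mathbb S^1\times\mathbb S^2$. At such a point,

$$
g_H=f_H(k):=2h_0+h^\top k-k^\top H_1k,\qquad H=\begin{pmatrix}h_0&h^\top\\h&H_1\end{pmatrix}.
$$

The map $H\mapsto f_H$ is a linear bijection from symmetric matrices onto quadratic polynomials on $\mathbb R^5$.

If $H\in\mathcal H$, then $f_H\in\mathcal P(T)$. Conversely, if $f_H>0$ on $T$, then $H+\tau I\in\mathcal H$ for large $\tau$, by Lemma 2.1(i). Since $f_I$ vanishes on $T$, the cone $\mathcal P(T)$ is the closure of $\{f_H:H\in\mathcal H\}+\mathbb Rf_I$.

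Suppose that $\mathcal H$ is LMI-representable. Then so is $\mathcal P(T)$, and so is its subset of polynomials that do not depend on the last coordinate. This subset consists of the quadratic polynomials nonnegative on the product of a circle and a disc. After homogenization it is $\mathcal P(\Sigma)$ for

$$
q_1=x_0^2-x_1^2-x_2^2,\qquad q_2=x_0^2-x_3^2-x_4^2 .
$$

The common zero set of these forms is the cone over a torus. The gradients are independent at its nonzero points, and no open piece of it lies in a hyperplane. This contradicts Theorem 3.1. ∎

### 4.2. Non-Euclidean gain bounds

A *static multiplier* for a class of nonlinearities is a quadratic form in $(w,y)$ that is nonnegative on all admissible input/output pairs.

**Corollary 4.2.** *Let $\dim w\ge20$, $\dim y\ge1$ and $1\le p\le\infty$. The cone of all static multipliers for the gain bound $\|w\|_p\le\|y\|_p$ is LMI-representable if and only if $p=2$.*

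*Proof.* For $p=2$, use the S-Lemma. Otherwise restrict $y$ to a coordinate axis, and apply Lemma 2.1 and Theorem 3.5(ii). ∎

## 5. Conclusions and future works

The conservatism of the S-procedure with two constraints cannot be removed by a better choice of LMI. Under the hypothesis of Theorem 3.1, every sufficient LMI test misses some valid implication. The same holds for one energy bound in any non-Euclidean norm. These results use no complexity assumptions, and the two-ellipsoid case concerns a problem that is solvable in polynomial time.

Several questions are not settled here:

- Theorem 3.1 does not cover two ellipses in the plane, or boundaries that meet only along hyperplane sections. For planar questions, the positive results of [15] may be relevant.
- The threshold $20$ in Theorem 3.5 is not claimed to be optimal.
- The functions tested here are quadratic. It remains to decide whether the log-norm condition $\mu_p(A)\le0$, which underlies the non-polynomial S-Lemma of [13], is LMI-representable for rational $p\notin\{1,2\}$.

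## Appendix. Proof of Proposition 2.5

The function $g$ satisfies an equation $R(t,Y,g(t,Y))=0$, where $R$ is a nonzero squarefree real polynomial of positive degree in its last variable. Choose a nonzero real polynomial $D(t,Y)$ that is divisible by the leading coefficient and the discriminant of $R$, and that vanishes at all discontinuities of $g$. Write $D=Y^kD_1$ with $D_1(t,0)\not\equiv0$. Let $t_0\in I$ satisfy $D_1(t_0,0)\ne0$; this excludes finitely many points.

Take a small complex bidisc around $(t_0,0)$ on which $D_1$ has no zeros. Over this bidisc with $\{Y=0\}$ removed, the roots of $R$ form a finite unramified covering. The fundamental group of the base is $\mathbb Z$. Hence, for some $m\ge1$, the substitution $Y=s^m$ makes all roots single-valued holomorphic functions of $(t,s)$ for $s\ne0$. They are meromorphic along $s=0$, because each root multiplied by the leading coefficient of $R$ is locally bounded.

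On the connected real region $s>0$, the function $g(t,s^m)$ is a continuous root. It therefore coincides with one of these functions, say

$$
g(t,s^m)=\sum_{j\ge-J}a_j(t)s^j .
$$

Since $g$ is bounded, each $a_j$ with $j<0$ vanishes for real $t$, and hence identically. The series thus defines a function analytic at $(t_0,0)$. ∎
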